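\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand\K{{\cal K}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ein{e_{\rm in}}
\newcommand\eout{e_{\rm out}}
\newcommand\qed{\hbox{}\hfill $\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{The domination number of the graph defined by two levels of the $n$-cube: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G_{k,2}$ be the inclusion graph between the $2$-element and the $k$-element subsets of an $n$-element set. Balogh, Katona, Linz and Tuza proved that its domination number is $\frac{k+3}{2(k-1)(k+1)}n^2+o(n^2)$, using the Frankl--R\"odl covering theorem and the Graph Removal Lemma. We give a short proof that needs neither. The upper bound is an explicit construction by Lagrange interpolation, and the lower bound follows from Tur\'an's theorem and a greedy choice of disjoint cliques. For $k\ge4$ the same ideas give the exact value for infinitely many $n$.
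\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and let $n>k>\ell\ge1$. The vertices of the bipartite graph $G_{k,\ell}$ are the $k$-element and the $\ell$-element subsets of $[n]$, and a $k$-set is joined to each $\ell$-set that it contains. A set of vertices of a graph $G$ is {\it dominating} if every vertex outside it has a neighbour in it. The least size of such a set is the {\it domination number} $\gamma(G)$.

Thus a set $E$ of pairs and a family $\K$ of $k$-sets together dominate $G_{k,2}$ exactly when
\begin{itemize}
\item[(i)] every $k$-set containing no member of $E$ belongs to $\K$, and
\item[(ii)] every pair not in $E$ lies in a member of $\K$.
\end{itemize}

Badakhshian, Katona and Tuza \cite{BKT} showed that $\gamma(G_{k,1})=n-k+1$ and conjectured the asymptotics of $\gamma(G_{k,2})$. Balogh, Katona, Linz and Tuza confirmed the conjecture.

\begin{thm}\label{main} {\rm \cite{BKLT}} If\/ $k\ge3$ is fixed and\/ $n\to\infty$, then
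$$\gamma(G_{k,2})=\frac{k+3}{2(k-1)(k+1)}\,n^2+o(n^2).$$
\end{thm}

Their upper bound comes from the covering theorem of Frankl and R\"odl \cite{FR}, which is proved by the semi-random method, and they ask for a construction when $k\ge5$. Both of their proofs of the lower bound use the Graph Removal Lemma \cite{EFR}. Frankl \cite{F} also published a short proof. According to its abstract, the only part we have seen, it relies on extremal results for hypergraphs. For $k=3$, Kalinowski and Leck \cite{KL} found the exact value $\binom n2-\lfloor(n+1)^2/8\rfloor$ by a count of degrees and triangles that extends \cite{GHKLR}.

We prove Theorem~\ref{main} for all $k\ge3$, quoting only Lagrange's interpolation formula and Tur\'an's theorem.

\begin{thm}\label{turan} {\rm \cite{T}} A graph on\/ $w$ vertices with no\/ $k$-clique has at most\/ $\frac{k-2}{k-1}\cdot\frac{w^2}{2}$ edges.
\end{thm}

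Section 2 contains the construction and Section 3 the lower bound, and these two sections are the whole proof. Section 4 adds a sharper result for $k\ge4$. The origins of the ideas are recorded in Section 5. Throughout, implied constants depend only on $k$.

\section{The upper bound}

First note that $\gamma(G_{k,2})$ is non-decreasing in $n$. Indeed, to pass to a subset $V'$ of the underlying set, keep the pairs of $E$ inside $V'$ and replace each $K\in\K$ by a $k$-subset of $V'$ containing $K\cap V'$. This preserves (i) and (ii). So it is enough to treat a sequence of values of $n$ in which the ratio of consecutive terms tends to $1$.

Let $q>1$ satisfy $q\equiv1\pmod{(k^2)!}$ and put $R=\Z_q$. Label the pairs $\{i,j\}\subset[k-1]$ by distinct numbers $a_{ij}=a_{ji}\in[k^2]$. The difference of any two labels is invertible in $R$, so Lagrange's formula is valid at these points.

For $i\in[k-1]$, let $A_i$ be the set of all vectors over $R$ whose coordinates are indexed by $[k-1]\setminus\{i\}$. Our underlying set is the disjoint union $V=A_1\cup\cdots\cup A_{k-1}$, so
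$$n=(k-1)q^{k-2}.$$
Let $E$ consist of the pairs lying inside some $A_i$. Every $k$-set contains such a pair, so (i) holds. It remains to cover the other pairs by $k$-sets.

For $x\in A_i$ and $y\in A_j$ with $i<j$, define the {\it colour} of $\{x,y\}$ to be $y_i-x_j\in R$. Let $P$ be the set of the $q^{2k-5}$ polynomials over $R$ of degree less than $2k-5$. Each $f\in P$ permutes $V$: it acts on $A_i$ by adding $f(a_{il})$ to coordinate $l$, for every $l\ne i$.

\begin{lem}\label{orbit} If two pairs between\/ $A_i$ and\/ $A_j$ have the same colour, then some\/ $f\in P$ maps the first to the second.
\end{lem}

{\noindent\bf Proof.} Let $i<j$, and let the pairs be $\{x,y\}$ and $\{x',y'\}$, with $x,x'\in A_i$ and $y,y'\in A_j$. We need
$$f(a_{il})=x'_l-x_l\quad(l\ne i),\qquad f(a_{jl})=y'_l-y_l\quad(l\ne j).$$
The only point occurring in both lists is $a_{ij}$. The two values prescribed there agree, because $y_i-x_j=y'_i-x'_j$. So values are prescribed at $2(k-2)-1=2k-5$ points, and Lagrange's formula gives $f$. \qed

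\begin{lem}\label{base} Given distinct colours\/ $c_0,\ldots,c_k$, there are\/ $k$-sets\/ $B_1,\ldots,B_{k-1}\subset V$ such that, for all\/ $i<j$, each given colour occurs on a pair between\/ $A_i$ and\/ $A_j$ inside some\/ $B_t$.
\end{lem}

{\noindent\bf Proof.} Let $B_t$ consist of one vector $x^{(i)}\in A_i$ for each $i\in[k-1]$ and one further vector $z\in A_t$, where
$$x^{(i)}_l=\begin{cases}c_t&\text{if }l<i,\\ 0&\text{if }l>i,\end{cases}
\qquad\qquad
z_l=\begin{cases}c_k&\text{if }l<t,\\ c_t-c_0&\text{if }l>t.\end{cases}$$
The colours are distinct, so $z\ne x^{(t)}$. Fix $i<j$. The pair $\{x^{(i)},x^{(j)}\}$ of $B_t$ has colour $c_t$, which accounts for $c_1,\ldots,c_{k-1}$. The pair $\{z,x^{(j)}\}$ of $B_i$ has colour $c_i-(c_i-c_0)=c_0$. The pair $\{x^{(i)},z\}$ of $B_j$ has colour $c_k$. \qed

Cover $R$ by $\lceil q/(k+1)\rceil$ sets of $k+1$ colours and apply Lemma~\ref{base} to each. Let $\K$ consist of the images of all the resulting $k$-sets under all $f\in P$. By Lemma~\ref{orbit}, condition (ii) holds. Moreover,
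\begin{equation}\label{sizes}
|E|=\frac{n^2}{2(k-1)}-\frac n2,\qquad
|\K|\le(k-1)\left\lceil\frac q{k+1}\right\rceil q^{2k-5}=\frac{n^2}{k^2-1}\bigl(1+O(1/q)\bigr).
\end{equation}
The leading coefficients add up to $\frac{k+3}{2(k-1)(k+1)}$. As $q$ runs through an arithmetic progression, the ratio of consecutive values of $n$ tends to $1$. This proves the upper bound in Theorem~\ref{main}. \qed

\section{The lower bound}

Put $m=\binom k2-1=\frac{(k+1)(k-2)}2$. Let $(E,\K)$ be a smallest dominating set, and let $F$ be the graph of the pairs not in $E$. By (i), every $k$-clique of $F$ belongs to $\K$. Also $|\K|\le\binom n2$, since the set of all pairs is dominating.

Call an edge of $F$ {\it heavy} if it lies in more than $\sqrt n$ of the $k$-cliques of $F$. There are at most $\binom k2|\K|/\sqrt n=O(n^{3/2})$ heavy edges. Let $H$ be the graph left when they are deleted.

Choose a maximal family $Q_1,\ldots,Q_s$ of vertex-disjoint $k$-cliques of $H$, and let $W$ be the set of the remaining $w=n-ks$ vertices. Call an edge of $H$ {\it inner} if it lies in $W$ and {\it outer} otherwise, and let $\ein$ and $\eout$ count the two kinds. By maximality $W$ contains no $k$-clique of $H$, so Theorem~\ref{turan} gives
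\begin{equation}\label{inner}
\ein\le\frac{k-2}{k-1}\cdot\frac{w^2}2.
\end{equation}
The outer edges are sparser than this, which is why no removal lemma is needed.

\begin{lem}\label{outer} We have\/ $\displaystyle\eout\le\frac{k-2}{k}\cdot\frac{n^2-w^2}2+O(n^{3/2})$.
\end{lem}

{\noindent\bf Proof.} Any $k-1$ vertices of $Q_i$ contain an edge that is not heavy, so they have at most $\sqrt n$ common neighbours in $H$. Hence all but at most $k\sqrt n$ vertices outside $Q_i$ have at most $k-2$ neighbours in $Q_i$.

Now delete the vertex sets $Q_1,\ldots,Q_s$ from $H$ in turn. This removes exactly the outer edges, and step $i$ removes at most $\binom k2+(k-2)(n-ik)+2k\sqrt n$ of them. The lemma follows from $s\le n$ and
\begin{equation}\label{sum}
\sum_{i=1}^s(n-ik)=\frac{n^2-w^2}{2k}-\frac{ks}2.
\end{equation}
\qed

\begin{lem}\label{cover} We have\/ $m|\K|\ge\ein+\frac12\eout$.
\end{lem}

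{\noindent\bf Proof.} Give weight $1$ to inner edges, $\frac12$ to outer edges and $0$ to all other pairs. By (ii), it suffices to show that the pairs in any $k$-set have total weight at most $m$. A $k$-set inside $W$ is not a clique of $H$, so one of its pairs has weight $0$. Any other $k$-set has at least $k-1\ge2$ pairs of weight at most $\frac12$. In both cases the total is at most $\binom k2-1$. \qed

Since $|E|=\binom n2-\ein-\eout-O(n^{3/2})$, Lemma~\ref{cover} gives
$$|E|+|\K|\ge\frac{n^2}2-\Bigl(1-\frac1m\Bigr)\ein-\Bigl(1-\frac1{2m}\Bigr)\eout-O(n^{3/2}).$$
Put $\lambda=1-\frac{k+3}{k^2-1}$. Substituting the value of $m$, we find
$$\Bigl(1-\frac1m\Bigr)\frac{k-2}{k-1}=\lambda,\qquad
\Bigl(1-\frac1{2m}\Bigr)\frac{k-2}{k}=\lambda-\frac{k-3}{k(k-1)}\le\lambda.$$
Therefore, by (\ref{inner}) and Lemma~\ref{outer},
$$|E|+|\K|\ge\frac{n^2}2-\lambda\,\frac{w^2}2-\lambda\,\frac{n^2-w^2}2-O(n^{3/2})
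=\frac{k+3}{2(k-1)(k+1)}\,n^2-O(n^{3/2}).$$
The proof of Theorem~\ref{main} is complete. \qed

\section{The case $k\ge4$}

This section is not needed for Theorem~\ref{main}. It shows that small changes in the two arguments give exact values.

\begin{thm}\label{exact} Fix\/ $k\ge4$. For every\/ $n\ge k^2$,
$$\gamma(G_{k,2})\ge\frac{k+3}{2(k-1)(k+1)}\,n^2-\frac n2,$$
with equality for all\/ $n$ in an infinite arithmetic progression. In particular, the error term in Theorem~\ref{main} is\/ $O(n)$.
\end{thm}

{\noindent\bf Proof.} For the inequality, define $Q_i$, $W$, $\ein$ and $\eout$ as in Section 3, but with $F$ in place of $H$. Then (\ref{inner}) and (\ref{sum}) still hold. Let $b$ be the number of $k$-cliques of $F$ having exactly $k-1$ vertices in some $Q_i$. This $i$ is unique, as $2(k-1)>k$.

A vertex outside $Q_i$ with $k-2+d$ neighbours in $Q_i$, where $d\in\{1,2\}$, forms at least $d$ such cliques with vertices of $Q_i$. Hence
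$$\eout\le s\binom k2+(k-2)\sum_{i=1}^s(n-ik)+b.$$
These $b$ cliques and the $s$ cliques $Q_i$ belong to $\K$ and contain no inner edge. Every other member of $\K$ contains at most $m$ inner edges, so $|\K|\ge s+b+\ein/m$. With (\ref{inner}) and (\ref{sum}) this yields
$$\ein+\eout-|\K|\le\lambda\,\frac{w^2}2+\frac{k-2}k\cdot\frac{n^2-w^2}2+\frac{(k-2)s}2.$$
The right side is at most $\lambda n^2/2$, because for $k\ge4$ and $n\ge k^2$ we have
$$\lambda-\frac{k-2}k=\frac{k^2-3k-2}{k(k^2-1)}\ge\frac{k-2}{k(k^2-1)},\qquad n^2-w^2\ge ksn\ge k(k^2-1)s.$$
Thus $|E|+|\K|\ge\binom n2-\lambda n^2/2$, as claimed.

For equality, note that the construction of Section 2 works over any commutative ring $R$ of order $q\ge k+1$ in which the labels $a_{ij}$ can be chosen with invertible differences. Take for $R$ the product of the fields of order $p^{k^2}$, over the primes $p$ dividing $k+1$, and choose labels that differ from one another in every factor. Now $k+1$ divides $q$. So for $n_0=(k-1)q^{k-2}$ the estimate in (\ref{sizes}) becomes $|\K|\le n_0^2/(k^2-1)$.

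Next let $u\equiv1\pmod{k!}$ be a positive integer. Replace each $A_i$ by $A_i\times\Z_u$, and each $K\in\K$ by the $u^2$ sets
$$\{(x,\alpha+i\beta):\ i\in[k-1],\ x\in K\cap A_i\}\qquad(\alpha,\beta\in\Z_u).$$
These cover all pairs between different parts, since $j-i$ is invertible modulo $u$ for $1\le i<j\le k-1$. Together with the pairs inside the parts, they form a dominating set for $n=un_0$ of size at most $\frac{n^2}{2(k-1)}-\frac n2+\frac{n^2}{k^2-1}$. This gives equality for these $n$, and the last assertion follows by monotonicity. \qed

\section{Remarks}

\noindent{\bf 1.}\enspace The choice of $E$ as a union of $k-1$ disjoint cliques, and the reduction to covering the remaining pairs, are taken from \cite{BKT,BKLT}. Generating a covering from base blocks under a group is Bose's method of differences \cite{Bo}, and polynomials were used to build orthogonal arrays by Bush \cite{Bu}. Our colouring is modelled on Wilson's linear-algebraic way of turning a multiple covering of pairs into a single one \cite{W}. The passage from $n_0$ to $un_0$ in Section 4 is the standard inflation by a transversal design.

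\medskip\noindent{\bf 2.}\enspace The lower bound of \cite{BKLT} also combines Tur\'an's theorem with the fact that a $k$-set covers at most $\binom k2-1$ edges of a graph with no $k$-clique. Deleting a clique and counting the edges that meet it goes back to Tur\'an \cite{T}. For triangles, the degrees on a clique are compared with the number of cliques through its edges in \cite{GHKLR,KL}. What replaces the Removal Lemma here is the split into inner and outer edges, with the weights of Lemma~\ref{cover}.

\medskip\noindent{\bf 3.}\enspace The inequality of Theorem~\ref{exact} is false for $k=3$ and large $n$, since the formula of \cite{KL} equals $\frac38n^2-\frac34n+O(1)$.

\begin{thebibliography}{99}

\bibitem{BKT} L. Badakhshian, G.O.H. Katona and Zs. Tuza, The domination number of the graph defined by two levels of the $n$-cube, {\it Discrete Appl. Math.} {\bf 266} (2019), 30--37.

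\bibitem{BKLT} J. Balogh, G.O.H. Katona, W. Linz and Zs. Tuza, The domination number of the graph defined by two levels of the $n$-cube, II, {\it European J. Combin.} {\bf 91} (2021), 103201; arXiv:1910.10876.

\bibitem{Bo} R.C. Bose, On the construction of balanced incomplete block designs, {\it Ann. Eugenics} {\bf 9} (1939), 353--399.

\bibitem{Bu} K.A. Bush, Orthogonal arrays of index unity, {\it Ann. Math. Statist.} {\bf 23} (1952), 426--434.

\bibitem{EFR} P. Erd\H os, P. Frankl and V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, {\it Graphs Combin.} {\bf 2} (1986), 113--121.

\bibitem{F} P. Frankl, On the domination number of a graph defined by containment, {\it Mosc. J. Comb. Number Theory} {\bf 8} (2019), 379--384.

\bibitem{FR} P. Frankl and V. R\"odl, Near perfect coverings in graphs and hypergraphs, {\it European J. Combin.} {\bf 6} (1985), 317--326.

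\bibitem{GHKLR} M. Gr\"uttm\"uller, S. Hartmann, T. Kalinowski, U. Leck and I.T. Roberts, Maximal flat antichains of minimum weight, {\it Electron. J. Combin.} {\bf 16} (2009), R69.

\bibitem{KL} T. Kalinowski and U. Leck, Independent domination in the graph defined by two consecutive levels of the $n$-cube, arXiv:2311.05327 (2023).

\bibitem{T} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), {\it Mat. Fiz. Lapok} {\bf 48} (1941), 436--452.

\bibitem{W} R.M. Wilson, An existence theory for pairwise balanced designs, III: Proof of the existence conjectures, {\it J. Combin. Theory Ser. A} {\bf 18} (1975), 71--79.

\end{thebibliography}

\end{document}
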